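\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\pt}[1]{\medskip\noindent Part (#1):\ }

\title{A short proof of the diffusive limit for the\\ hard-sphere quantum linear Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
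\maketitle

\begin{abstract}
Clark proved that a quantum test particle governed by the hard-sphere quantum linear Boltzmann equation diffuses: its rescaled position converges to a non-degenerate Gaussian, and the rescaled second moments converge at the rate $t^{-1}$. I derive both statements from one scalar differential equation for the characteristic function. The proof uses a single derivative of the scattering amplitude, and it needs neither spectral theory nor high-frequency asymptotics. It gives the Gaussian limit for every initial state, and the moment estimate for every state with finite second moments of position and momentum.
\end{abstract}

\section{Introduction}

A tracer particle in a dilute gas forgets its momentum through repeated collisions, and over long times its position spreads diffusively. For the classical linear Boltzmann equation this is a central limit theorem for the time integral of a Markov jump process. The quantum linear Boltzmann equation, reviewed by Vacchini and Hornberger~\cite{VH}, describes the same situation through a Lindblad equation for the density matrix. The momentum is still a jump process, but the position is no longer its time integral. Collisions also displace the wave packet, in a way that depends on the derivatives of the scattering amplitude.

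The diffusive limit for this equation with a hard-sphere interaction was proved by Clark~\cite{C}, who extended to unbounded generators the method of Clark, De Roeck, and Maes~\cite{CDM}. Translation invariance splits the dynamics into fibers with generators $\cL_k$, $k\in\R^3$. The proof in~\cite{C} establishes a spectral gap for $\cL_0$ using Weyl's theorem and Nussenzveig's high-frequency scattering asymptotics~\cite{Nus}. It then bounds three derivatives of the scattering amplitude, expands the leading eigenvalue and eigenprojection of $\cL_k$, and controls the moments by a third-order Duhamel expansion in a scale of graph norms. I know of no other proof of this theorem. Related results include diffusion for a lattice Lindblad dynamics with disorder~\cite{FS} and the diffusion approximation for classical hard-sphere models~\cite{LMT}.

In this article, I show directly that the characteristic function of the position satisfies $\partial_t\varphi_t(k)\approx-\frac12D|k|^2\varphi_t(k)$. The error is small enough to give both conclusions of~\cite[Thm.~2.1]{C}, under weaker hypotheses. No lemma from~\cite{C} is assumed. Apart from textbook facts about jump processes and special functions, the one outside tool is Harris's ergodic theorem.

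Several ingredients come from earlier work. The fiber decomposition is that of~\cite{CDM,C}, and the reduction of trace preservation to a classical problem is due to Holevo~\cite{Hol}. The collision variables are from~\cite[App.~A]{VH}. The detailed balance symmetry, the use of a Wronskian to differentiate the partial waves, and the use of the finite series for the modulus of a Hankel function all appear in~\cite[Sects.~4.2 and~6]{C}. Harris's theorem was applied to classical linear Boltzmann equations in~\cite{CCEY}. Eliminating a fast component through Duhamel's formula is the idea of the Nakajima--Zwanzig projection method, as in~\cite{Dav74}.

Section~\ref{SecModel} states the result and explains the strategy. Sections~\ref{SecAmp}--\ref{SecMom} treat the collision amplitudes, the fibers, and the momentum process. The differential equation is derived in Sect.~\ref{SecD}, and the theorem is deduced from it in Sect.~\ref{SecMain}.

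\section{Model, result, and discussion}\label{SecModel}

\subsection{The model and the theorem}

I choose units in which $\hbar$ and the radius of the sphere equal one. The test particle has mass $M$, position operator $X$, and momentum operator $P$. The gas has density $\eta$, and its particles have mass $m$ and momentum distribution $r(z)=(\frac{\beta}{2\pi m})^{3/2}e^{-\beta|z|^2/2m}$. Put $m_*=\frac{mM}{m+M}$. The hard-sphere scattering amplitude at relative momentum $\kappa>0$ and angle $\theta$ is
\begin{equation}\label{PW}
f(\kappa,\theta)=\sum_{\ell\ge0}(2\ell+1)f_\ell(\kappa)\,\mathsf{P}_\ell(\cos\theta),\qquad
f_\ell=\frac{S_\ell-1}{2\ii\kappa},\qquad S_\ell=-\frac{\overline{h_\ell(\kappa)}}{h_\ell(\kappa)},
\end{equation}
where $\mathsf{P}_\ell$ is the Legendre polynomial and $h_\ell$ is the spherical Hankel function of the first kind.

A collision is labeled by $\xi=(q,v)$, with $q\in\R^3\setminus\{0\}$ and $v$ in the plane $q^\perp$, and I write $d\xi=dq\,dv$. For $p\in\R^3$, with components $p_\parallel$ and $p_\perp$ relative to $q$, define
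\begin{equation}\label{Kraus}
L_\xi(p)=\Big(\frac{\eta\, m\, r(z)}{m_*^2|q|}\Big)^{\frac12}F(w,q),\qquad
z=v+\frac{m}{2m_*}q+\frac mMp_\parallel,\qquad w=\frac{m_*}{m}v-\frac{m_*}{M}p_\perp .
\end{equation}
Here $F(w,q)$ is the amplitude for scattering from $w+\frac q2$ to $w-\frac q2$. That is,
\begin{equation}\label{Polar}
F(w,q)=f(\kappa,\theta),\qquad\text{where}\quad |w|=\kappa\cos\tfrac\theta2,\quad \tfrac12|q|=\kappa\sin\tfrac\theta2 .
\end{equation}
The escape rate and the dispersion relation are
\[
\cE(p)=\int d\xi\,|L_\xi(p)|^2,\qquad
H(p)=\frac{|p|^2}{2M}-\frac{2\pi\eta}{m_*}\int_{\R^3}dz\,r(z)\re f\big(\big|\tfrac{m_*}{m}z-\tfrac{m_*}{M}p\big|,0\big).
\]
The density matrix $\rho_t$ on $L^2(\R^3)$ starts from $\rho_0=\rho$ and evolves by
\begin{equation}\label{Lind}
\begin{aligned}
\frac{d}{dt}\rho_t&=-\ii[H(P),\rho_t]+\Psi(\rho_t)-\frac12\{\cE(P),\rho_t\},\\
\Psi(\rho)&=\int d\xi\,e^{\ii q\cdot X}L_\xi(P)\,\rho\,L_\xi(P)^*e^{-\ii q\cdot X}.
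\end{aligned}
\end{equation}
Let $\mu_t(x)=\rho_t(x,x)$ denote the position density.

\begin{theorem}\label{Main}
There is a constant $D>0$, given by~\eqref{Dformula}, with the following properties.
\begin{enumerate}
\item For every density matrix $\rho$, the law $t^{3/2}\mu_t(t^{1/2}x)\,dx$ converges weakly, as $t\to\infty$, to the centered Gaussian with covariance $DI_3$.
\item If $\Tr[\rho|X|^2]$ and $\Tr[\rho|P|^2]$ are finite, then as $t\to\infty$
\[
t^{-1}\int_{\R^3}dx\,\mu_t(x)\,x_ix_j=\delta_{i,j}D+O(t^{-1}).
\]
\end{enumerate}
\end{theorem}

For $\rho=\sum_n|\psi_n\rangle\langle\psi_n|$, the hypothesis of Part (2) means that $\sum_n\|G\psi_n\|^2<\infty$ for $G=X_j,P_j$, or equivalently that each $G\rho G$ is trace class. This is among the assumptions of~\cite[Thm.~2.1]{C} for the second moments, so Thm.~\ref{Main} contains that result.

\subsection{Discussion}

\subsubsection{The meaning of the equation}

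The generator in~\eqref{Lind} is unbounded. As in~\cite{C}, the dynamics is the minimal solution of Davies~\cite{Dav77}, which is the expansion in the number of collisions. With $U_t=e^{-t(\ii H(P)+\cE(P)/2)}$,
\begin{equation}\label{Dyson}
\rho_t=\sum_{n\ge0}\rho^{(n)}_t,\qquad \rho^{(0)}_t=U_t\rho U_t^*,\qquad
\rho_t^{(n+1)}=\int_0^tds\,U_{t-s}\Psi(\rho^{(n)}_s)U_{t-s}^* .
\end{equation}
Lemma~\ref{Evol} shows that this solution preserves the trace. By~\cite{Dav77}, a trace-preserving minimal solution is the only solution.

\subsubsection{The diffusion constant}

Let $\fp_t$ be the Markov process that jumps from $p$ to $p+q$ at the rate $|L_\xi(p)|^2d\xi$, and let $\nu(p)=(\frac{\beta}{2\pi M})^{3/2}e^{-\beta|p|^2/2M}$. With $\fv=\nabla H+\im\int d\xi\,L_\xi\overline{\nabla L_\xi}$, the constant is
\begin{equation}\label{Dformula}
D=\frac13\int dp\,\nu(p)\int d\xi\,|\nabla L_\xi(p)|^2+\frac23\int_0^\infty ds\,\mathbb{E}_\nu\big[\fv(\fp_0)\cdot\fv(\fp_s)\big].
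\end{equation}
These are the jump and kinetic contributions identified in~\cite{C}. The Green--Kubo integral is printed there with the coefficient $\frac13$. When the limiting covariance is $DI_3$, the coefficient is $\frac23$, just as for a classical integral functional. This does not affect the statement of~\cite[Thm.~2.1]{C}.

\subsubsection{Remarks on the proof}

Three observations shorten the argument. First, the gain and loss terms combine into a square, $\|L(p+\frac k2)-L(p-\frac k2)\|^2$, plus an imaginary part that is odd in $p$. The square is of order $|k|^2$ as soon as $L$ has one derivative, and the odd part has equilibrium average exactly zero. No Taylor expansion to second order is therefore needed. Second, the mean energy loss involves the scattering only through the transport cross section, which a Wronskian turns into an explicit sum of positive terms. Third, positivity of $\rho_t$ bounds every fiber by the momentum distribution. The unboundedness of $\cL_k-\cL_0$ then costs only a moment of a classical process.

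Throughout, $\jb{p}=(1+|p|^2)^{1/2}$ and $\|y\|_{(n)}=\int dp\,\jb{p}^n|y(p)|$. For functions of $\xi$, the norm $\|\cdot\|$ is that of $L^2(d\xi)$. The positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on the model and on the assumed moments of $\rho$.

\section{Bounds for the collision amplitudes}\label{SecAmp}

Let $d\omega$ be the surface measure on the unit sphere, with polar angle $\theta$. The transport cross section is $\sigma_{\rm tr}(\kappa)=\int d\omega\,(1-\cos\theta)|f(\kappa,\theta)|^2$. Its high-energy limit is discussed in~\cite{DL}, but crude bounds are enough here.

\begin{lemma}\label{Scat}
The amplitude $f$ is a $C^1$ function of $(\kappa,\cos\theta)$, and the following hold for all $\kappa>0$.
\begin{enumerate}
\item $|f|\le C\jb{\kappa}$, \ $\int d\omega\,|f|^2\le C$, \ and \ $\int d\omega\,\big(|\partial_\kappa f|^2+\kappa^{-2}|\partial_\theta f|^2\big)\le C(1+\kappa^{-2})$.
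\item $c\le\sigma_{\rm tr}(\kappa)\le C$, and $f(\kappa,\cdot)$ has finitely many zeros in $[0,\pi]$.
\end{enumerate}
\end{lemma}

\begin{proof}
I use three classical identities~\cite[\S\S10.49--10.50]{NIST}:
\begin{gather}
\im\big(\overline{h_\ell}\,h_\ell'\big)=\kappa^{-2},\qquad \im\big(\overline{h_{\ell+1}}\,h_\ell\big)=\kappa^{-2},\label{Wr}\\
N_\ell:=\kappa^2|h_\ell|^2=\sum_{j=0}^{\ell}\frac{1}{4^j}\binom{2j}{j}\frac{(\ell+j)!}{(\ell-j)!}\,\kappa^{-2j}.\label{Mod}
\end{gather}
From~\eqref{Wr},
\begin{equation}\label{Sdiff}
|S_\ell'|=\frac{2}{N_\ell},\qquad |S_{\ell+1}-S_\ell|^2=\frac{4}{N_\ell N_{\ell+1}}.
\end{equation}
By~\eqref{Mod}, $N_\ell$ is at least one and is non-increasing in $\kappa$. The last term of the sum is $((2\ell-1)!!)^2\kappa^{-2\ell}\ge(\ell/e\kappa)^{2\ell}$, and the $j$th term is at most $(2\ell/\kappa)^{2j}$. Hence
\begin{equation}\label{Nbounds}
N_\ell\ge4^\ell\quad\text{if }\ell\ge6\kappa,\qquad\qquad N_\ell\le\tfrac43\quad\text{if }\ell\le\kappa/4 .
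\end{equation}

\pt{1} Since $S_\ell-1=-2\re(h_\ell)/h_\ell$ tends to zero as $\kappa\to0$, integrating $|S_\ell'|$ gives $|S_\ell-1|\le2\kappa/N_\ell$. Thus
\[
|f_\ell|\le\min(\kappa^{-1},N_\ell^{-1}),\qquad \kappa|f_\ell'|\le 2N_\ell^{-1}.
\]
Laplace's integral gives $|\mathsf{P}_\ell(x)|\le(|x|+|x^2-1|^{1/2})^\ell\le3^\ell$ for complex $|x|\le\frac43$. By~\eqref{Nbounds}, the series~\eqref{PW} and its $\kappa$-derivative converge locally uniformly for $\kappa>0$ and $|x|<\frac43$, where $x$ replaces $\cos\theta$. So $f$ is $C^1$, and it is holomorphic in $x$. Legendre orthogonality gives
\begin{align*}
\int d\omega\,|f|^2&=4\pi\sum_\ell(2\ell+1)|f_\ell|^2,\\
\int d\omega\,\big(\kappa^2|\partial_\kappa f|^2+|\partial_\theta f|^2\big)&=4\pi\sum_\ell(2\ell+1)\big(\kappa^2|f_\ell'|^2+\ell(\ell+1)|f_\ell|^2\big),
\end{align*}
and also $|f|\le\sum_\ell(2\ell+1)|f_\ell|$. In each of these three sums, the terms with $\ell\ge6\kappa$ contribute $O(1)$. For the others, $|f_\ell|\le\min(\kappa^{-1},1)$ and $\kappa|f'_\ell|\le2$. The sums are therefore $O(1)$, $O(\jb{\kappa}^2)$, and $O(\jb{\kappa})$, respectively.

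\pt{2} The upper bound follows from Part (1). The recurrence $(2\ell+1)x\mathsf{P}_\ell=(\ell+1)\mathsf{P}_{\ell+1}+\ell\,\mathsf{P}_{\ell-1}$ and orthogonality give the standard partial-wave formula for $\sigma_{\rm tr}$, and~\eqref{Sdiff} evaluates it:
\[
\sigma_{\rm tr}=4\pi\sum_{\ell\ge1}\ell\,|f_\ell-f_{\ell-1}|^2=\frac{4\pi}{\kappa^2}\sum_{\ell\ge1}\frac{\ell}{N_{\ell-1}N_\ell}.
\]
For $\kappa\le4$, the first term alone is $4\pi/(1+\kappa^2)\ge c$. For $\kappa\ge4$, the terms with $\ell\le\kappa/4$ contribute at least $c$, by~\eqref{Nbounds}. In particular, the holomorphic function $x\mapsto f$ is not identically zero, so it has finitely many zeros in $[-1,1]$.
\end{proof}

To integrate over $\xi$ at fixed $p$, introduce the incoming relative momentum $u$ and the outgoing direction $\omega$:
\begin{equation}\label{Rel}
u=w+\frac q2=\frac{m_*}{m}z-\frac{m_*}{M}p,\qquad |u|\,\omega=u-q.
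\end{equation}
Then $\kappa=|u|$, and $\theta$ is the angle between $u$ and $\omega$. The linear map $(q,w)\mapsto(u,u')=(w+\frac q2,w-\frac q2)$ of $\R^6$ preserves volume, and $q\cdot w=\frac12(|u|^2-|u'|^2)$. Expressing the measure $\delta(q\cdot w)\,dq\,dw$ in both sets of variables gives $|q|^{-1}dq\,dw=|u|\,du\,d\omega$ on $\{w\perp q\}$. Since $dw=(m_*/m)^2dv$ and $du=(m_*/m)^3dz$,
\begin{equation}\label{CoV}
\frac{m}{m_*|q|}\,d\xi=|u|\,dz\,d\omega .
\end{equation}

\begin{lemma}\label{Amp}
The functions $H$ and $L_\xi$ are $C^1$. Moreover, $|\nabla H(p)|\le C\jb{p}$, and for $n=0,1,2$,
\[
\int d\xi\,\jb{q}^n\big(|L_\xi(p)|^2+|\nabla L_\xi(p)|^2\big)\le C\jb{p}^{n+1}.
\]
\end{lemma}

\begin{proof}
The second term of $H$ is the convolution of a Gaussian with a function of linear growth, which gives the claims about $H$. For fixed $\xi$, the variables $z$ and $w$ are affine in $p$, with uniformly bounded derivatives. Both $\kappa\ge|q|/2$ and $\cos\theta=1-|q|^2/2\kappa^2$ are smooth in $w$, so $L_\xi$ is $C^1$. By~\eqref{Polar}, $(\kappa,\frac\theta2)$ are polar coordinates for $(|w|,\frac{|q|}{2})$, and hence $|\nabla_wF|^2\le|\partial_\kappa f|^2+4\kappa^{-2}|\partial_\theta f|^2$. Also $|\nabla r^{1/2}|\le C|z|r^{1/2}$ and $|q|\le2|u|$. By~\eqref{CoV} and Lem.~\ref{Scat}, the integral is at most
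\[
C\int dz\,r(z)\jb{z}^2\jb{u}^n\big(|u|+|u|^{-1}\big).
\]
This is $O(\jb{p}^{n+1})$, since $\jb{u}\le C\jb{z}\jb{p}$ and $\int dz\,r(z)\jb{z}^{4}|z-z_0|^{-1}$ is bounded uniformly in $z_0$.
\end{proof}

\section{Fibers and detailed balance}\label{SecFib}

For $k\in\R^3$, put $\eps=|k|$ and $p_\pm=p\pm\frac k2$. The $k$-fiber of a positive trace class operator $\rho=\sum_n|\psi_n\rangle\langle\psi_n|$ is defined in the momentum representation by
\[
[\rho]_k(p)=\sum_n\psi_n(p_-)\overline{\psi_n(p_+)}.
\]
Equivalently, $\int g\,[\rho]_k=\Tr[\rho\, e^{\ii k\cdot X/2}g(P)e^{\ii k\cdot X/2}]$ for bounded $g$. So $[\cdot]_k$ extends to a linear contraction from the trace class to $L^1(\R^3)$. The fiber $[\rho]_0$ is the momentum density, and $\int[\rho]_k=\Tr[\rho\, e^{\ii k\cdot X}]$. For $\rho\ge0$,
\begin{equation}\label{Dom}
\big|[\rho]_k(p)\big|\le\tfrac12\big([\rho]_0(p_-)+[\rho]_0(p_+)\big).
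\end{equation}

If $\rho\ge0$ and $\int\cE\,[\rho]_0<\infty$, then $\Psi(\rho)$ is positive with trace $\int\cE\,[\rho]_0$. Since $e^{\ii q\cdot X}$ shifts momentum by $q$,
\begin{equation}\label{Inter}
[U_t\rho U_t^*]_k=e^{-t\lambda_k}[\rho]_k,\qquad [\Psi(\rho)]_k=\cJ_k[\rho]_k,
\end{equation}
where the multiplier $\lambda_k$ and the kernel of the integral operator $\cJ_k$ are
\begin{align*}
\lambda_k(p)&=\ii\big(H(p_-)-H(p_+)\big)+\tfrac12\big(\cE(p_-)+\cE(p_+)\big),\\
\cJ_k(p+q,p)&=\int_{q^\perp}dv\,L_\xi(p_-)\overline{L_\xi(p_+)} .
\end{align*}
Set $\cL_k=\cJ_k-\lambda_k$, so that $\cL_0$ is the forward generator of $\fp_t$. For $k\ne0$, completing the square gives
\begin{equation}\label{Square}
\int dq\,\cJ_k(p+q,p)-\lambda_k(p)=\ii\eps\,\fv_k(p)-\tfrac12\eps^2\fa_k(p),
\end{equation}
with the real functions
\begin{align*}
\fa_k(p)&=\eps^{-2}\|L(p_+)-L(p_-)\|^2,\\
\fv_k(p)&=\eps^{-1}\Big(H(p_+)-H(p_-)+\im\int d\xi\,L_\xi(p_-)\overline{\big(L_\xi(p_+)-L_\xi(p_-)\big)}\Big).
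\end{align*}

\begin{lemma}\label{Fib}
Let $0<\eps\le1$ and $B_k=\cL_k-\cL_0$.
\begin{enumerate}
\item $\fa_k+|\fv_k|\le C\jb{p}$, and $\|B_ky\|_{(n)}\le C\eps\|y\|_{(n+1)}$ for $n=0,1,2$.
\item $\int\fv_k\,\nu=0$.
\item $\cJ_k(p',p)\nu(p)=\cJ_k(p,p')\nu(p')$, and the same holds for $k=0$. Consequently,
\[
B_k\nu=\big(\ii\eps\,\fv_k-\tfrac12\eps^2\fa_k\big)\nu .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1): Integrating $\nabla L$ along a segment and using Lem.~\ref{Amp} gives
\[
\big\|\jb{q}^{n/2}\big(L(p+b)-L(p)\big)\big\|\le C|b|\jb{p}^{(n+1)/2},\qquad |b|\le1 .
\]
The Cauchy--Schwarz inequality now yields the bounds on $\fa_k$ and $\fv_k$, as well as
\[
|\lambda_k-\lambda_0|\le C\eps\jb{p},\qquad \int dq\,\jb{q}^n\big|(\cJ_k-\cJ_0)(p+q,p)\big|\le C\eps\jb{p}^{n+1}.
\]
The bound on $B_k$ follows because $\jb{p+q}^n\le C(\jb{p}^n+\jb{q}^n)$.

\pt{2} For every orthogonal matrix $O$,
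\begin{equation}\label{Rot}
H(Op)=H(p),\qquad L_{Oq,Ov}(Op)=L_{q,v}(p).
\end{equation}
Take $O=-I_3$. Since $(-p)_\pm=-p_\mp$, replacing $p$ by $-p$ conjugates the left side of~\eqref{Square}. Thus $\fv_k$ is odd.

\pt{3} Let $z,w$ be the variables~\eqref{Kraus} at $p$. Their values at $p_\pm$ are $z_\pm=z\pm\frac{m}{2M}k_\parallel$ and $w_\pm=w\mp\frac{m_*}{2M}k_\perp$, and $r(z_-)^{1/2}r(z_+)^{1/2}=r(z)e^{-\beta m|k_\parallel|^2/8M^2}$. Taking $w$ as the integration variable,
\[
\cJ_k(p+q,p)=\int_{q^\perp}dw\,G_k(w,q)\,r(z),\qquad z=\frac{m}{m_*}\Big(w+\frac q2\Big)+\frac mMp,
\]
where $G_k$ is independent of $p$ and even in $q$. At fixed $w$, the substitution $(p,q)\to(p+q,-q)$ sends $z$ to $z-q$. Moreover, $\nu(p)r(z)=\nu(p+q)r(z-q)$, because
\[
\frac{|p+q|^2-|p|^2}{2M}+\frac{|z-q|^2-|z|^2}{2m}=-\frac{q\cdot w}{m_*}=0 .
\]
This proves the symmetry. It follows that $\cL_k\nu$ equals $\nu$ times the left side of~\eqref{Square}, and that $\cL_0\nu=0$.
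\end{proof}

\section{The momentum dynamics and conservativity}\label{SecMom}

Let $Q_t$ be the semigroup of the minimal jump process $\fp_t$ acting on densities, and let $Q_t^*$ be its action on observables. I use the following form of Harris's theorem, which has a short elementary proof in~\cite[Thm.~1.2]{HM}.

\begin{theorem}[Harris]\label{Harris}
Let $\mathcal{P}$ be a Markov kernel, and let $V\ge0$ satisfy $\mathcal{P}V\le\lambda V+K$ for constants $\lambda\in(0,1)$ and $K\ge0$. Suppose that for every $R$ there is a nonzero positive measure lying below $\mathcal{P}(p,\cdot)$ for all $p$ with $V(p)\le R$. Then $\mathcal{P}$ has a unique invariant probability measure $\pi$. There are constants $C$ and $\vartheta<1$ such that $|\mathcal{P}^jg-\pi(g)|\le C\vartheta^j(1+V)$ whenever $|g|\le1+V$.
\end{theorem}

\begin{proposition}\label{Mix}
The process $\fp_t$ does not explode, and it is reversible with respect to $\nu$. There is a $\gamma>0$ such that for all $t\ge0$,
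\begin{enumerate}
\item $\displaystyle \mathbb{E}_p\Big[\jb{\fp_t}^2+\gamma\int_0^tds\,e^{-\gamma(t-s)}\jb{\fp_s}^3\Big]\le e^{-\gamma t}\jb{p}^2+C$,
\item $\big\|Q_ty-\nu\int y\big\|_{(n)}\le Ce^{-\gamma t}\|y\|_{(n)}$ for $n=1,2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1): Let $V=\jb{p}^2$. By~\eqref{Rel}, the average of $V(p+q)-V(p)$ over rotations of $\omega$ about $u$ is $2(1-\cos\theta)\,u\cdot(p+u)$, and $p+u=\frac Mm(z-u)$. Hence~\eqref{CoV} and Lem.~\ref{Scat} give
\[
\cL_0^*V(p)=\frac{2\eta M}{m\,m_*}\int dz\,r(z)\,\sigma_{\rm tr}(|u|)\,|u|\,\big(u\cdot z-|u|^2\big)\le C\jb{p}^2-c|p|^3,
\]
where I used Jensen's inequality $\int dz\,r(z)|u|^3\ge(\frac{m_*}{M}|p|)^3$. So $(\cL_0^*+\gamma)V\le C-\gamma\jb{p}^3$ for every sufficiently small $\gamma>0$. The jump rates are bounded up to the exit time $\tau$ from the ball of radius $R$, and Dynkin's formula gives
\[
\mathbb{E}_p\Big[e^{\gamma(t\wedge\tau)}V(\fp_{t\wedge\tau})+\gamma\int_0^{t\wedge\tau}ds\,e^{\gamma s}\jb{\fp_s}^3\Big]\le V(p)+C\gamma^{-1}e^{\gamma t}.
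\]
Thus $\mathbb{P}_p[\tau\le t]\to0$ as $R\to\infty$, which excludes explosion. Fatou's lemma gives Part (1) for each such $\gamma$. By Part (3) of Lem.~\ref{Fib}, the contribution of paths with $n$ jumps to $\nu(p)dp\,\mathbb{P}_p[\fp_t\in dp']$ is symmetric in $p$ and $p'$. So $\nu$ is reversible, and hence invariant.

\pt{2} I apply Thm.~\ref{Harris} to $\mathcal{P}=Q_1^*$ with the weight $\jb{p}^n$. The drift condition is Part (1) for $n=2$, and it follows for $n=1$ by Jensen's inequality.

For the minorization, fix $R\ge1$. By Part (2) of Lem.~\ref{Scat} and the change of variables~\eqref{Rel}, $F(w,q)\ne0$ for almost every $q$ and almost every $w\in q^\perp$. If $|p|\le3R$ and $|q|\le2R$, then $r(z)\ge c_Re^{-C|w|^2}$. Therefore $\cJ_0(p+q,p)\ge c_R\,g(q)$ for $|p|\le3R$, where
\[
g(q)=1_{|q|\le2R}\,\min\Big(1,\int_{q^\perp}dw\,e^{-C|w|^2}|F(w,q)|^2\Big)
\]
is positive almost everywhere on $\{|q|\le2R\}$. Keeping only paths with exactly two jumps, and using that $\cE$ is locally bounded,
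\[
\mathbb{P}_p[\fp_1\in dp']\ge c_R'\,(g*g)(p'-p)\,dp',\qquad |p|,|p'|\le R .
\]
The function $g*g$ is continuous, and it is strictly positive on $\{|x|\le2R\}$. This gives the minorization.

The conclusion of Thm.~\ref{Harris} is the dual form of Part (2) at integer times. It extends to all times because the $Q_t$ fix $\nu$ and, by Part (1), are uniformly bounded in $\|\cdot\|_{(n)}$. Decreasing $\gamma$ if necessary makes both parts hold with the same rate.
\end{proof}

The next lemma transfers these classical bounds to the quantum dynamics.

\begin{lemma}\label{Evol}
For every density matrix $\rho$, one has $[\rho_t]_0=Q_t[\rho]_0$, and hence $\Tr\rho_t=1$. If $\Tr[\rho|P|^2]<\infty$ and $0<\eps\le1$, then $y_t=[\rho_t]_k$ satisfies
\begin{gather}
\|y_t\|_{(2)}+\int_0^tds\,e^{-\gamma s}\|y_{t-s}\|_{(3)}\le C,\label{Apriori}\\
y_t=Q_ty_0+\int_0^tds\,Q_sB_ky_{t-s}.\label{Duh}
\end{gather}
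\end{lemma}

\begin{proof}
By~\eqref{Inter} and induction, $[\rho_t^{(n)}]_0$ is the contribution to $Q_t[\rho]_0$ of paths with exactly $n$ jumps. At each step, $\int_0^tds\,\Tr\Psi(\rho_s^{(n)})$ is the probability of more than $n$ jumps by time $t$, so the next term of~\eqref{Dyson} is well defined. Summing over $n$ proves the first claim. The bound~\eqref{Apriori} then follows from~\eqref{Dom} and Part (1) of Prop.~\ref{Mix}.

Since $\|\cJ_ky\|_{(0)}\le C\|y\|_{(1)}$, and since~\eqref{Dom} applies to each $\rho_s^{(n)}$, the $k$-fibers of~\eqref{Dyson} may be summed to give
\[
y_t=e^{-t\lambda_k}y_0+\int_0^tds\,e^{-(t-s)\lambda_k}\cJ_ky_s .
\]
Take the right side as the representative of $y_t$. Then, for almost every $p$, the function $t\mapsto y_t(p)$ is absolutely continuous with derivative $\cL_ky_t(p)$. For bounded $g$, put $g_s=Q^*_{t-s}g$. Kolmogorov's backward equation gives
\[
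\partial_s(g_sy_s)=g_s\,\cL_ky_s-y_s\,\cL_0^*g_s .
\]
Both terms are integrable over $[0,t]\times\R^3$ by~\eqref{Apriori}. Integrating yields $\int gy_t-\int g_0y_0=\int_0^tds\int g_sB_ky_s$, which is~\eqref{Duh}.
\end{proof}

\section{The diffusion constant}\label{SecD}

Let $0<\eps=|k|\le1$. Parts (1) and (2) of Lem.~\ref{Fib} and Part (2) of Prop.~\ref{Mix} imply
\begin{equation}\label{Decay}
\Big|\int\fv_k\,Q_sy\Big|\le Ce^{-\gamma s}\|y\|_{(1)} .
\end{equation}
I may therefore define
\[
D_k=\int\fa_k\,\nu+2\int_0^\infty ds\int\fv_k\,Q_s(\fv_k\nu).
\]
Let $\varphi_t=\varphi_t(k)=\int y_t$ be the characteristic function of $\mu_t$.

\begin{proposition}\label{ODE}\leavevmode
\begin{enumerate}
\item $D_k\ge0$, and $D_k\to D>0$ as $k\to0$ along any ray.
\item If $\Tr[\rho|P|^2]<\infty$, then $\varphi_t$ is locally absolutely continuous in $t$, and for almost every $t>0$,
\begin{equation}\label{Key}
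\partial_t\varphi_t=-\tfrac12\eps^2D_k\,\varphi_t+\ii\eps\int\fv_k\,Q_ty_0+O\big(\eps^2(1+t)e^{-\gamma t}+\eps^3\big),
\end{equation}
uniformly in $t$ and $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1): By reversibility,
\[
\int\fv_k\,Q_s(\fv_k\nu)=\mathbb{E}_\nu\big[\fv_k(\fp_0)\fv_k(\fp_s)\big]=\int\nu\,\big(Q^*_{s/2}\fv_k\big)^2\ge0,
\]
so $D_k\ge\int\fa_k\nu\ge0$. Fix the direction $\hat k=k/\eps$. Lebesgue's differentiation theorem for $L^2(d\xi)$-valued functions, applied on lines parallel to $\hat k$, gives
\[
\frac{L(p_+)-L(p_-)}{\eps}=\int_{-1/2}^{1/2}ds\,\hat k\cdot\nabla L(p+sk)\longrightarrow\hat k\cdot\nabla L(p)\quad\text{in }L^2(d\xi)
\]
for almost every $p$. Hence $\fa_k\to\|\hat k\cdot\nabla L\|^2$ and $\fv_k\to\hat k\cdot\fv$ almost everywhere. By dominated convergence, using Part (1) of Lem.~\ref{Fib} and~\eqref{Decay},
\[
D_k\longrightarrow\int\nu\,\|\hat k\cdot\nabla L\|^2+2\int_0^\infty ds\,\mathbb{E}_\nu\big[(\hat k\cdot\fv)(\fp_0)\,(\hat k\cdot\fv)(\fp_s)\big].
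\]
This limit is independent of $\hat k$ by~\eqref{Rot}, and averaging over the coordinate directions gives~\eqref{Dformula}.

The second term of~\eqref{Dformula} is nonnegative. If the first term vanished, then $L_\xi$ would be constant for almost every $\xi$. But $L_\xi(p+sq)\to0$ as $s\to\infty$, since $w$ stays fixed while $|z|\to\infty$. So $L$ would vanish, contradicting Part (2) of Lem.~\ref{Scat}. Thus $D>0$.

\pt{2} Integrating~\eqref{Duh} over $p$ and using~\eqref{Square},
\begin{equation}\label{Exact}
\partial_t\varphi_t=\int B_ky_t=\ii\eps\int\fv_k\,y_t-\tfrac12\eps^2\int\fa_k\,y_t .
\end{equation}
In particular, $|\partial_t\varphi_t|\le C\eps$ by~\eqref{Apriori}. Next, subtract from each side of~\eqref{Duh} its integral multiplied by $\nu$. Part (2) of Prop.~\ref{Mix}, the bound on $B_k$, and~\eqref{Apriori} give
\begin{equation}\label{Close}
\|y_t-\varphi_t\nu\|_{(2)}\le Ce^{-\gamma t}+C\eps\int_0^tds\,e^{-\gamma s}\|y_{t-s}\|_{(3)}\le C\big(e^{-\gamma t}+\eps\big).
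\end{equation}
This already shows that
\begin{equation}\label{Aterm}
\int\fa_k\,y_t=\varphi_t\int\fa_k\,\nu+O\big(e^{-\gamma t}+\eps\big).
\end{equation}

For the other term of~\eqref{Exact}, let $0\le s\le t$. Part (3) of Lem.~\ref{Fib} gives
\[
B_ky_{t-s}-\ii\eps\,\varphi_t\fv_k\nu=B_k\big(y_{t-s}-\varphi_t\nu\big)-\tfrac12\eps^2\varphi_t\fa_k\nu .
\]
By~\eqref{Close}, $|\varphi_t-\varphi_{t-s}|\le C\eps s$, and $|\varphi_t|\le1$, the $\|\cdot\|_{(1)}$ norm of the right side is at most $C\eps\big(e^{-\gamma(t-s)}+\eps(1+s)\big)$. Integrating~\eqref{Duh} against $\fv_k$ and applying~\eqref{Decay} therefore yields
\begin{equation}\label{Vterm}
\int\fv_k\,y_t=\int\fv_k\,Q_ty_0+\ii\eps\,\varphi_t\int_0^tds\int\fv_k\,Q_s(\fv_k\nu)+O\big(\eps\,te^{-\gamma t}+\eps^2\big).
\end{equation}
Extending the $s$-integral to infinity costs $O(\eps e^{-\gamma t})$. Inserting~\eqref{Aterm} and~\eqref{Vterm} into~\eqref{Exact} gives~\eqref{Key}.
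\end{proof}

\section{Proof of the main result}\label{SecMain}

The two parts of the theorem are two limits of~\eqref{Key} as $\eps\to0$. The first holds $\eps^2t$ fixed, and the second holds $t$ fixed.

\begin{proof}[Proof of Thm.~\ref{Main}]
Part (1): Suppose first that $\Tr[\rho|P|^2]<\infty$. By~\eqref{Decay}, the middle term on the right of~\eqref{Key} is $O(\eps e^{-\gamma t})$. Since $D_k\ge0$, variation of constants gives
\[
\varphi_t(k)=e^{-\eps^2D_kt/2}\varphi_0(k)+O(\eps+\eps^3t).
\]
Take $k=t^{-1/2}b$ for fixed $b\ne0$. As $t\to\infty$, $D_k\to D$ and $\varphi_0(k)\to1$, so
\begin{equation}\label{CLT}
\varphi_t(t^{-1/2}b)\longrightarrow e^{-D|b|^2/2}.
\end{equation}
The map $\rho\mapsto\rho_t$ is positive and preserves the trace, so it does not increase the trace distance between states. Changing $\rho$ by $\delta$ in trace norm thus changes $\varphi_t(k)$ by at most $\delta$, for all $t$ and $k$. States with bounded momentum support are dense, so~\eqref{CLT} holds for every $\rho$. L\'evy's continuity theorem gives Part (1).

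\pt{2} Write $\rho=\sum_n|\psi_n\rangle\langle\psi_n|$. Then
\[
\im y_0(p)=\im\sum_n\psi_n(p_-)\overline{\big(\psi_n(p_+)-\psi_n(p_-)\big)} .
\]
The difference $\psi_n(p_+)-\psi_n(p_-)$ has $L^2$ norm at most $\eps\||X|\psi_n\|$. By the Cauchy--Schwarz inequality,
\[
\|\im y_0\|_{(1)}\le C\eps\,\Tr[\rho\jb{P}^2]^{1/2}\Tr[\rho|X|^2]^{1/2}.
\]
Since $\fv_k$ and $Q_t$ are real,~\eqref{Decay} shows that the real part of the middle term in~\eqref{Key} is $O(\eps^2e^{-\gamma t})$. Integrating the real part of~\eqref{Key} in time gives
\begin{equation}\label{Second}
\frac{2(1-\re\varphi_t(k))}{\eps^2}=\frac{2(1-\re\varphi_0(k))}{\eps^2}+D_k\int_0^tds\,\re\varphi_s(k)+O(1+\eps t).
\end{equation}
Fix $t$ and a unit vector $\hat k$, and let $k=\eps\hat k\to0$. Each $\varphi_s(k)$ tends to one and is bounded by one in modulus. By Fatou's lemma and $0\le2(1-\cos x)\le x^2$, the left side of~\eqref{Second} tends to $\int dx\,\mu_t(x)(\hat k\cdot x)^2$, whether or not that integral is finite. The first term on the right is at most $\Tr[\rho|X|^2]$. Hence
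\[
\Big|\int dx\,\mu_t(x)\,(\hat k\cdot x)^2-Dt\Big|\le C\qquad\text{for all }t\ge0\text{ and all unit vectors }\hat k .
\]
Polarization gives Part (2).
\end{proof}

\end{document}
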